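\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\hh}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\ax}{\mathcal A}
\newcommand{\hor}{\mathrm h}
\newcommand{\ver}{\mathrm v}
\newcommand{\FW}{\mathrm{FW}_\infty}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prob}{Problem}

\theoremstyle{remark}
\newtheorem{claim}{Claim}

\title{A finitely presented curiously cubulated group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We exhibit a finite aspherical 2-complex whose fundamental group is infinite and acts freely on a locally finite CAT(0) cube complex, yet fixes a point whenever it acts on a finite dimensional one.
\end{abstract}

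\maketitle

Thompson's group $V$ is finitely presented and acts properly on a locally finite CAT(0) cube complex \cite{Far05}, and yet it has \emph{property $\FW$}: each of its actions on a finite dimensional CAT(0) cube complex has a global fixed point \cite{Gen19}. However, $V$ contains $\Z^\infty$. Jankiewicz and Wise found a f.g.\ group of cohomological dimension $2$ with a free action on a locally finite CAT(0) cube complex and none on a finite dimensional one \cite{JW21}, and Munro found such a group with $\FW$ \cite{Mun24}. Both examples come from infinite $C'(\frac16)$ complexes, and no finite $C'(\frac16)$ complex can serve \cite{Wis04}. Tubular groups have finite aspherical $2$-complexes, and some of them act freely on CAT(0) cube complexes only in infinite dimension \cite{Wis14}, but a tubular group that acts freely on a locally finite one is virtually special \cite{Woo18}. In this note we obtain all of these properties from a finite $2$-complex.

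\begin{thm}\label{thm:main}
There is a finite aspherical $2$-complex whose fundamental group is infinite, acts freely on a locally finite CAT(0) cube complex, and has property $\FW$.
\end{thm}

In particular the group is finitely presented, its action is metrically proper, and it has cohomological dimension $2$. This is the least possible dimension, as nontrivial free groups do not have $\FW$. Theorem~\ref{thm:main} is the case $K=\Z^2$ of the following.

\begin{thm}\label{thm:embed}
Let $K$ be a f.g.\ group acting freely on a locally finite CAT(0) cube complex. Then $K$ embeds in a group $G$ that has $\FW$ and acts freely on a locally finite CAT(0) cube complex. Moreover, a classifying space for $G$ is obtained from one for $K$ by adding finitely many $1$-cells and $2$-cells.
\end{thm}

Actions on cube complexes are by automorphisms, and geodesics and convexity are combinatorial. A group acting on a finite dimensional CAT(0) cube complex is \emph{elliptic} if it fixes a point. Equivalently, it has a bounded orbit, or a finite orbit of vertices. A subgroup of $G$ is \emph{trapped} if it is elliptic in every action of $G$ on a finite dimensional CAT(0) cube complex. Homomorphisms send trapped subgroups to trapped subgroups.

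A \emph{model} is a connected, locally finite, nonpositively curved cube complex that is homotopy equivalent to a finite $2$-complex. Let $Y,Y'$ be models, let $D$ be connected with $\pi_1D$ f.g.\ and free, and let $D\to Y$ and $D\to Y'$ be finite-to-one local isometries. Then $Y\cup (D\times[0,1])\cup Y'$ is a model in which $Y$ and $Y'$ are locally convex. If both maps are injective, the same holds for $Y\cup_DY'$.

The proof has three stages. Claims~\ref{c:strands}--\ref{c:vanish} produce a model with a trapped copy of $\Z$, which already gives a finitely presented version of the theorem of \cite{JW21}. Claims~\ref{c:rigid} and~\ref{c:helly} use Burger--Mozes lattices to trap a larger subgroup. Claims~\ref{c:pieces}--\ref{c:end} form a small cancellation quotient onto which that subgroup surjects.

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
We begin with an additive invariant of automorphisms. It is a variant of the decomposition into quasilines in the cubical flat torus theorem \cite{WW17}. For a set $\lambda$ of halfspaces, let $\lambda^*$ be the set of their complements. Two sets of halfspaces are \emph{transverse} if each member of one is transverse to each member of the other.

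\begin{claim}\label{c:strands}
Let $X$ be a finite dimensional CAT(0) cube complex. Each $g\in\Aut X$ has an associated finitely supported $\Q$-valued function $[g]$, defined on the nonempty sets of halfspaces, such that:
\begin{enumerate}
\item[(a)] $[kgk^{-1}]=k[g]$, and $[g]\neq0$ unless $g$ is elliptic;
\item[(b)] if $g,k$ commute, then $[gk]=[g]+[k]$;
\item[(c)] if $g,k$ commute, $\lambda\in\supp[g]$ and $\mu\in\supp[k]$, then either $\mu\in\{\lambda,\lambda^*\}$, or $\lambda$ and $\mu$ are transverse.
\end{enumerate}
\end{claim}

Let $\mathcal S(g)$ be the set of halfspaces $\hh$ with $g^n\hh\subsetneq\hh$ for some $n\geq1$. As $X$ is finite dimensional, $\mathcal S(g)\neq\emptyset$ unless $g$ is elliptic \cite{Sag95,CS11}. Only finitely many hyperplanes separate two vertices, so for $\hh\in\mathcal S(g)$ and $N\neq0$ we have
\begin{equation}\label{eq:sweep}
\bigcup_{j\in\Z}g^{Nj}\hh=X,\qquad \bigcap_{j\in\Z}g^{Nj}\hh=\emptyset.
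\end{equation}
Fix a vertex $x$. By \eqref{eq:sweep}, each $\hh\in\mathcal S(g)$ has a $\langle g\rangle$-translate separating $x$ from $gx$. So $\langle g\rangle$ acts freely on $\mathcal S(g)$ with finitely many orbits. Any two members of $\mathcal S(g)$ contain $g^Nx$ and omit $g^{-N}x$ for some $N$, so they are nested or transverse. A \emph{strand} of $g$ is a class of the equivalence relation on $\mathcal S(g)$ generated by nesting. There are finitely many strands, distinct strands are transverse, and $\lambda\mapsto\lambda^*$ takes the strands of $g$ to those of $g^{-1}$.

If $\lambda$ is a strand of $g$, choose $n\geq 1$ with $g^n\lambda=\lambda$ and set $[g](\lambda)=\frac1n|\langle g^n\rangle\backslash\lambda|$. If $\lambda$ is a strand of $g^{-1}$, set $[g](\lambda)=-[g^{-1}](\lambda)$. Otherwise set $[g](\lambda)=0$. Then (a) holds.

Let $\lambda$ be a strand of $g$, and let $k$ range over an abelian group containing $g$. Since $k$ permutes the $\langle g\rangle$-orbits in $\mathcal S(g)$, each $\hh\in\lambda$ satisfies $k^q\hh=g^p\hh$ for some $p$ and some $q>0$. The ratio $\tau(k)=p/q$ is additive in $k$. It is also independent of $\hh$. Indeed, if $\hh'\subset\hh$ in $\lambda$ gave another ratio, then a power of $k^qg^{-p}$ would fix $\hh$ and send $\hh'$ to $g^N\hh'$ with $N\neq0$, contrary to \eqref{eq:sweep}. As there are finitely many orbits, a single pair $(p,q)$ serves for all of $\lambda$.

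If $\tau(k)>0$, then $\lambda$ lies in a strand of $k$, and exchanging the roles of $g$ and $k$ shows that it equals that strand. Likewise, if $\tau(k)<0$ then $\lambda$ is a strand of $k^{-1}$. If $\tau(k)=0$, then $k^q$ fixes each member of $\lambda$, so $\lambda$ is transverse to $\mathcal S(k^{\pm1})$ by \eqref{eq:sweep}. This proves (c). In each case $[k](\lambda)=\tau(k)\,[g](\lambda)$. So on any abelian group, $k\mapsto[k](\lambda)$ is either identically zero or a multiple of some $\tau$, and (b) follows.

\medskip
Let $\Theta$ be the complete bipartite graph on $\{0,2,4\}\sqcup\{1,3,5\}$, with edges $a_{pq}$. Let $A$ be the right-angled Artin group generated by these edges, where two edges commute when they share a vertex. For $p\neq0$ let $x_p$ be the product of the three edges at $p$, and let
\[
x_0=a_{01}a_{03}a_{05}^{-1},\qquad \Phi=\langle x_0,\dots,x_5\rangle .
\]
For an edge $a=a_{pq}$, let $C(a)$ be the subgroup generated by the five edges at $p$ or $q$.

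\begin{claim}\label{c:free}
The group $\Phi$ is free on $x_0,\dots,x_5$, and $\Phi\cap C(a_{pq})=\langle x_p,x_q\rangle$.
\end{claim}

Call an edge $a$ \emph{terminal} in $g\in A$ if some reduced word for $g$ ends with $a^{\pm1}$. The terminal edges of $g$ commute pairwise. If $a$ is not terminal in $g$, then it is terminal in $ga^n$ for $n\ne0$. Right multiplication by a power of a different edge commuting with $a$ does not affect whether $a$ is terminal.

Let $w=w'x_p^n$ be a reduced word in $x_0,\dots,x_5$ with last syllable $x_p^n$. We show by induction that at least two edges at $p$ are terminal in $w$. This is clear if $w'$ is empty. Otherwise two edges at some $q\neq p$ are terminal in $w'$. As $\Theta$ has no triangles, all terminal edges of $w'$ are at $q$. So two edges at $p$ are not terminal in $w'$, and these are terminal in $w$. In particular $w\neq1$.

If $s\notin\{p,q\}$, then only one edge at $s$ lies in $C(a_{pq})$, so no reduced word ending in $x_s^{\pm1}$ lies in $C(a_{pq})$. Stripping off final syllables gives the second assertion.

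\medskip
Let $R$ be the cover of the Salvetti complex of $A$ with $\pi_1R=\Phi$. By Claim~\ref{c:free} we have $\Phi\cap\langle a_{01},a_{03},a_{05}\rangle=\langle x_0\rangle$. Hence $R$ contains a locally convex subcomplex $\R^3/\langle x_0\rangle$, where in suitable coordinates $x_0$ translates by $(1,1,1)$.

The next construction is performed for each of two choices of a set $U$ of edges and of signs $\epsilon_p$:
\begin{itemize}
\item $U=\{a_{05}\}$, and $\epsilon_p=(-1)^p$ for all $p$;
\item $U=\{a_{01},a_{03}\}$, and $\epsilon_p=(-1)^p$ for $p\neq0$, while $\epsilon_0=-1$.
\end{itemize}
Let $\eta_p(a)\in\{0,\pm1\}$ be the exponent of $a$ in $x_p$. For both choices,
\begin{equation}\label{eq:balance}
\textstyle\sum_p\epsilon_p\eta_p(a)=0\quad\text{whenever }a\notin U.
\end{equation}
Since $\Phi\cap\langle U\rangle=1$, the flat $Z=\R^U$ through the basepoint is a locally convex subcomplex of $R$. Inverting the generators of $A$ induces an involution $\iota$ of $R$ that inverts each $x_p$ and restricts to $-1$ on $Z$.

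\begin{claim}\label{c:prism}
There is a model $\Pi$ with two locally convex copies $R^-,R^+$ of $R$ that agree on $Z$, such that $\lk R^-\cap\lk R^+=\lk Z$ at each vertex of $Z$. In any action of $\pi_1\Pi$ on a finite dimensional CAT(0) cube complex, the generators $x_p^\pm$ of $\pi_1R^\pm$ satisfy $\sum\epsilon_p[x_p^-]=\sum\epsilon_p[x_p^+]$.
\end{claim}

For $a=a_{pq}\notin U$, form a right-angled Artin group $A_a$ by adding to $A$ a generator $a'$ that commutes with $C(a)$. It contains two standard copies of $A$, namely $A^-=A$ and the copy $A^+$ in which $a'$ replaces $a$. Let $\Phi^\pm\subset A^\pm$ be the copies of $\Phi$, and let $c=a'a^{-1}$. Then $A_a$ is the HNN extension of $A$ in which $c$ centralizes $C(a)$. By Britton's lemma and Claim~\ref{c:free}, the subgroup $\Phi_a$ generated by $\Phi$ and $c$ is
\[
\langle x_0,\dots,x_5,c\mid cx_p=x_pc,\ cx_q=x_qc\rangle .
\]
So the cover $\Pi_a$ of the Salvetti complex of $A_a$ with $\pi_1\Pi_a=\Phi_a$ is a model. We have $x_s^+=x_s^-c^{\eta_s(a)}$ for each $s$, and the two factors commute. Thus $\Phi^\pm\subset\Phi_a$, and the two sums agree by Claim~\ref{c:strands}(b) and \eqref{eq:balance}. The retractions $A_a\to A^\pm$ that identify $a$ with $a'$ send $\Phi_a$ onto $\Phi^\pm$, so $\Phi_a\cap A^\pm=\Phi^\pm$. Hence $\Pi_a$ contains two embedded locally convex copies of $R$, and these agree on $Z$.

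Form $\Pi$ by arranging the $\Pi_a$, for $a\notin U$, in a row and identifying the second copy of $R$ in each with the first copy in the next. Let $R^\pm$ be the two extreme copies. At a vertex of $Z$, passing across $\Pi_a$ replaces the two directions labelled $a$ by new ones and retains the others. So the directions common to $R^-$ and $R^+$ are those labelled by $U$.

\medskip
We now bring in Thompson's group $F$, for which see \cite{CFP96}. It is finitely presented and acts transitively on the $2$-element subsets of $\Omega=\Z[\frac12]\cap(0,1)$. It is also transitive on $\Omega$, with stabilizers isomorphic to $F\times F$. Each finite index subgroup of $F$ contains $[F,F]$, which consists of the elements that are the identity near $0$ and $1$.

The group $F$ acts freely on Farley's locally finite CAT(0) cube complex $X_F$ \cite{Far03}. The vertices of $X_F$ are the increasing piecewise linear homeomorphisms $f\colon[0,n]\to[0,1]$, for integers $n\geq1$, with dyadic breakpoints and with slopes that are powers of $2$. A cube at $f$ is a set of nonoverlapping moves, each of which splits a unit interval of $[0,n]$ in two or merges two adjacent ones. For $\omega\in\Omega$, consider the subcomplex spanned by the $f$ with $f^{-1}(\omega)\in\Z$. A cube at such an $f$ lies in this subcomplex unless one of its moves is the merge at $f^{-1}(\omega)$. So the subcomplex is locally convex. It is isomorphic to $X_F\times X_F$, so it is connected and thus convex.

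By the Rips construction \cite{Rip82}, there is a surjection $B\to F$ with f.g.\ kernel, where $B$ has a finite aspherical $C'(\frac16)$ presentation. By \cite{Wis04}, $B$ acts freely on a locally finite CAT(0) cube complex $X_B$. Let $X_0=X_B\times X_F$, and let $C_\omega\subset X_0$ be the preimage of the subcomplex above. Each $C_\omega$ is convex, $bC_\omega=C_{b\omega}$, and each vertex lies in finitely many $C_\omega$. Much as in the description of wreath products as diagram groups \cite{GS99}, let
\[
\widehat X=\Big\{(x,(z_\omega))\in X_0\times\bigoplus_{\omega\in\Omega}Z\ :\ z_\omega=0\text{ unless }x\in C_\omega\Big\}.
\]
This cube complex is locally finite and deformation retracts to $X_0$. A set of directions at a vertex of $\widehat X$ spans a cube when it does so in the ambient product, and its $X_0$-directions lie in $C_\omega$ for each coordinate $\omega$ that it involves. These are conditions on pairs of directions, so the links are flag and $\widehat X$ is CAT(0).

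Let $\chi(b,\omega)=(-1)^j$, where $2^j$ is the right slope at $\omega$ of the image of $b$ in $F$. By the chain rule, $B$ acts on $\widehat X$ by $b(x,z)=(bx,z')$ with $z'_{b\omega}=\chi(b,\omega)z_\omega$. The action on $X_0$ is free, so $B\backslash\widehat X$ is a model. Choose $\omega_0\neq\omega_1$ and a vertex $o\in C_{\omega_0}\cap C_{\omega_1}$. The coordinates $\omega_0,\omega_1$ over $o$ span an embedded locally convex copy of $Z\times Z$ in $B\backslash \widehat X$. Let
\[
Y_0=(B\backslash\widehat X)\cup_{Z\times Z}(R\times R).
\]
This is a model, and $\pi_1Y_0=B*(\Phi\times\Phi)$. For $i=0,1$, let $R_i\subset R\times R$ be the factor through the basepoint that corresponds to $\omega_i$, and let $x_{p,i}$ be the generators of $\pi_1R_i$.

The stabilizer $B_0$ of $\omega_0$ in $B$ is f.g. Let $\mathcal B$ consist of finitely many nontrivial generators of $B_0$ and one element taking $\omega_0$ to $\omega_1$. Consider $b\in\mathcal B$ with $b\omega_0=\omega_i$. The convex hull $I_b$ of $\{o,bo\}$ is a finite subcomplex of $C_{\omega_i}$. Let
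\[
D_b=(Z\times I_b)\cup(R\times\{o,bo\})\subset R\times I_b,
\]
so $\pi_1D_b=\Phi*\Phi$. Let $J_b$ be the model formed from $R\times I_b$ by attaching a copy of $\Pi$, along $R^+$, to each of $R\times\{o\}$ and $R\times\{bo\}$. We define two maps.
\begin{itemize}
\item $D_b\to J_b$ is the inclusion on $Z\times I_b$, and it sends the two copies of $R$ to the two copies of $R^-$.
\item $D_b\to Y_0$ maps $Z\times I_b$ to $B\backslash\widehat X$ using the coordinate $\omega_i$. It maps $R\times\{o\}$ to $R_i$ by the identity. It maps $R\times\{bo\}$ to $R_0$ by the identity if $\chi(b,\omega_0)=1$, and by $\iota$ otherwise.
\end{itemize}

\begin{claim}\label{c:local}
Both maps are finite-to-one local isometries.
\end{claim}

They are finite-to-one because $I_b$ is finite, and they are injective on each copy of $R$ and on each $Z\times\{x\}$. They are local isometries on each of the three parts of $D_b$, so only the vertices of $Z\times\{o,bo\}$ need attention. There the link of the target is the union of two full subcomplexes, which meet in $\lk R^+$ for $J_b$ and in $\lk(Z\times Z)$ for $Y_0$. The image of $\lk R$ is full in one of them, and the image of $\lk(Z\times I_b)$ is full in the other. Each image meets the common part in exactly the same copy of $\lk Z$; for $J_b$ this uses Claim~\ref{c:prism}. Thus $\lk D_b$ embeds as a full subcomplex.

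\medskip
Let $Y_U$ be the model obtained by joining each $J_b$ to $Y_0$ with a cylinder $D_b\times[0,1]$. Let $Y_1$ be the model obtained by gluing the two complexes $Y_U$, one for each choice of $U$, along $R_0$. We write $x_p$ for $x_{p,0}\in\pi_1Y_1$.

\begin{claim}\label{c:vanish}
In any action of $\pi_1Y_U$ on a finite dimensional CAT(0) cube complex, $\sum\epsilon_p[x_{p,0}]=0$. Consequently, $\langle x_0\rangle$ is trapped in $\pi_1Y_1$.
\end{claim}

Let $e_i=\sum\epsilon_p[x_{p,i}]$. For $b\in\mathcal B$ with $b\omega_0=\omega_i$, the cylinder identifies the elements $x_p^-$ of the two copies of $\Pi$ in $J_b$ with $x_{p,i}$ and $b\,x_{p,0}^{\chi(b,\omega_0)}b^{-1}$. The elements $x_p^+$ of the two copies are equal. So $be_0=\chi(b,\omega_0)e_i$ by Claims~\ref{c:strands} and~\ref{c:prism}. As $\chi(\cdot,\omega_0)$ is a homomorphism on $B_0$, we get
\begin{equation}\label{eq:sign}
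be_0=\chi(b,\omega_0)\,e_0\quad\text{for all }b\in B_0 .
\end{equation}
Hence $\Lambda_{b\omega_0}=\supp(be_0)$, for $b\in B$, defines an equivariant family of finite sets indexed by $\Omega$, and $\Lambda_{\omega_1}=\supp e_1$.

Each $x_{p,0}$ commutes with each $x_{q,1}$. By Claim~\ref{c:strands}(c), any $\lambda\in\Lambda_{\omega_0}$ and $\mu\in\Lambda_{\omega_1}$ are transverse unless $\mu\in\{\lambda,\lambda^*\}$. By transitivity on pairs, the same holds for $\Lambda_\omega$ and $\Lambda_{\omega'}$ whenever $\omega\neq\omega'$. If $\bigcup_\omega\Lambda_\omega$ were infinite, we could choose infinitely many strands, belonging to distinct $\omega$, with no two equal or complementary. They would be pairwise transverse, which is impossible in finite dimension.

So $\bigcup_\omega\Lambda_\omega$ is finite, and a finite index subgroup of $B$ fixes $e_0$. Its image in $F$ contains $[F,F]$, and thus contains an element that fixes $\omega_0$ with right slope $2$. Now \eqref{eq:sign} gives $e_0=-e_0$.

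In an action of $\pi_1Y_1$ the sum vanishes for both choices of signs. The difference of the two sums is $2[x_0]$, so $x_0$ is elliptic by Claim~\ref{c:strands}(a).

\medskip
For the second stage we use the following lattices of Burger and Mozes \cite[\S6]{BM00b}. For each sufficiently large $k$ there is a one-vertex square complex $S$, whose universal cover is a product $T_\hor\times T_\ver$ of two $2k$-regular trees, with these properties. The group $\Gamma=\pi_1S$ has a simple subgroup $\Gamma^+$ of finite index, and $\Gamma$ is a cocompact lattice with dense projections in $\mathcal U\times\mathcal U$. Here $\mathcal U$ is the universal group of the $2k$-regular tree with alternating local action. It is compactly generated, its vertex stabilizers are transitive on spheres, and these stabilizers generate a simple subgroup of index $2$ \cite[\S3.2]{BM00a}.

The horizontal and vertical edges of $S$ form bouquets $S_\hor,S_\ver$, whose fundamental groups $\Gamma_\hor,\Gamma_\ver$ are free of rank $k$. We have $\Gamma=\Gamma_\hor\Gamma_\ver$. Each of $\Gamma_\hor,\Gamma_\ver$ is the stabilizer of the base vertex of the other tree, and so is commensurated by $\Gamma$. Note that $\Gamma^+$ lies in every finite index subgroup of $\Gamma$.

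\begin{claim}\label{c:rigid}
There is a model $Y_2$ in which $\Gamma\backslash(T_\hor^3\times T_\ver^3)$, formed with the diagonal action, is a locally convex subcomplex, and such that $\Gamma$ is trapped in $\pi_1Y_2$.
\end{claim}

The complex $\Gamma\backslash(T_\hor^3\times T_\ver^3)$ is a model. It contains $\Gamma_\hor\backslash T_\hor^3$ and $\Gamma_\ver\backslash T_\ver^3$ as locally convex subcomplexes. For edges $a\subset S_\hor$ and $b\subset S_\ver$, these in turn contain $\R^3/\langle a\rangle$ and $\R^3/\langle b\rangle$. Form $Y_2$ by attaching a copy of $Y_1$ to each of them along $\R^3/\langle x_0\rangle$. By Claim~\ref{c:vanish}, it suffices to consider an action of $\Gamma$ on a finite dimensional CAT(0) cube complex $X$ in which $a$ and $b$ are elliptic, and to show that $\Gamma$ is elliptic.

Give $X$ the $\ell^1$ metric. The components of its Roller compactification $\overline X$ are finite dimensional CAT(0) cube complexes. Suppose that $\Gamma$ has no finite orbit in $\overline X$. Then Fioravanti's superrigidity theorem \cite[Thm~B]{Fio19} (compare \cite{CFI16}) gives the following. A finite index subgroup $\Gamma_0\subset\Gamma$ preserves a component $X_\infty$ of $\overline X$ and a nonempty median subalgebra of $X_\infty$. On this subalgebra, its action extends to a continuous isometric action of an open finite index subgroup $\mathcal G\subset\mathcal U\times\mathcal U$.

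The projection of $X$ to $X_\infty$ \cite[Prop~2.9]{Gen19b} is $\Gamma_0$-equivariant, so for some $n\geq1$ the elements $a^n,b^n$ lie in $\Gamma_0$ and are elliptic on $X_\infty$. By simplicity of the index $2$ subgroup of $\mathcal U$, the group $\mathcal G$ contains the compact stabilizer $O$ of the base vertex of $T_\hor\times T_\ver$. By transitivity on spheres, the image of this vertex under $O\langle a^n\rangle O\langle b^n\rangle$ is coarsely dense. Hence $\mathcal G=O\langle a^n\rangle O\langle b^n\rangle O'$ for a compact set $O'\subset\mathcal G$, and so $\mathcal G$ has bounded orbits. Thus $\Gamma_0$ has a finite orbit in $X_\infty$, a contradiction.

Therefore $\Gamma^+$ fixes a vertex of $\overline X$. By Caprace's theorem \cite[Thm~B.1]{CFI16}, the stabilizer of such a vertex has a normal subgroup, with virtually abelian quotient, whose f.g.\ subgroups are all elliptic on $X$. As $\Gamma^+$ is f.g., infinite and simple, it is elliptic. Hence so is $\Gamma$.

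\medskip
Fix $k$, $S$ and $\Gamma$ as above. From now on $Y_2$ denotes the model of Claim~\ref{c:rigid} for the parameter $2k$. It has a locally convex subcomplex $D=F_{2k}\backslash T^3$ with $\pi_1D$ trapped, where $T$ is the Cayley tree of the free group $F_{2k}$.

Take copies $S^{(j)}$ of $S$, for $j\in\Z/9$. Let $\widehat S\subset\prod_jS^{(j)}$ consist of the points at which, for each $j$, at least one of the coordinates $j$ and $j+1$ is the vertex. Then $\widehat S$ is nonpositively curved, and $\pi_1\widehat S$ is the graph product of nine copies $\Gamma^{(j)}$ of $\Gamma$ in which nonconsecutive copies commute. For $i\in\Z/3$, define $\delta_i\colon\Gamma\to\pi_1\widehat S$ by
\[
\delta_i(g)=g^{(i)}g^{(i+3)}g^{(i+6)} .
\]
A reduced word in the free product $P=\delta_0\Gamma*\delta_1\Gamma*\delta_2\Gamma$ expands to a reduced word of the graph product, because between any two syllables from $\Gamma^{(j)}$ there is one from $\Gamma^{(j\pm1)}$. Reduced words for the same element differ only by commuting their syllables \cite{Gre90}. So $P$ embeds in $\pi_1\widehat S$, and the corresponding cover $Y_P$ is a model.

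For $i\in\Z/3$ and $\alpha,\beta\in\{\hor,\ver\}$, the product of the three bouquets $S^{(j)}_\alpha\vee S^{(j+1)}_\beta$ with $j\equiv i\pmod 3$ is locally convex in $\widehat S$. By the same normal form, its fundamental group meets $P$ in the diagonal subgroup $\delta_i\Gamma_\alpha*\delta_{i+1}\Gamma_\beta$. The based component of its preimage in $Y_P$ is therefore a copy of $D$. Let $Y_3$ be the model obtained by joining each of these twelve subcomplexes to its own copy of $Y_2$ with a cylinder $D\times[0,1]$.

\begin{claim}\label{c:helly}
The subgroup $E=\langle\delta_0\Gamma^+,\delta_1\Gamma^+,\delta_2\Gamma^+\rangle$ is trapped in $\pi_1Y_3$.
\end{claim}

Let $\pi_1Y_3$ act on a finite dimensional CAT(0) cube complex. By construction each $\delta_i\Gamma_\alpha*\delta_{i+1}\Gamma_\beta$ is elliptic. Hence $\delta_i\Gamma=(\delta_i\Gamma_\hor)(\delta_i\Gamma_\ver)$ has bounded orbits. So any two of the six groups $\delta_i\Gamma_\alpha$ generate an elliptic subgroup.

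As is well known, the vertices with a finite orbit under a given group form a convex set: a finite index subgroup fixing two vertices permutes the finite interval between them. By Helly's theorem, some vertex $x$ has a finite orbit under each of the six groups. Since $\Gamma_\hor$ is commensurated, each point of the finite set $(\delta_i\Gamma_\ver)x$ has a finite $\delta_i\Gamma_\hor$-orbit. So $(\delta_i\Gamma)x$ is finite for each $i$, and $E$ fixes $x$.

\medskip
For the last stage, let $Y_K$ be a locally finite nonpositively curved cube complex with $\pi_1Y_K=K$. Let $Y=Y_3\vee Y_K\vee t$, where $t$ is a circle and the wedge point is the basepoint of $Y_P$. Let $X$ be the universal cover of $Y$. Choose closed paths $\gamma_1,\dots,\gamma_\ell$ that generate $\pi_1(Y_3\vee Y_K)$ and lift to geodesics.

Choose distinct edges $y_0,y_1$ of $S_\hor$, and $m\geq1$ with $y_0^m,y_1^m\in\Gamma^+$. For $s=0,1$, the \emph{block} $\theta_s$ is the closed path of length $9m$ in $Y_P$ that spells $\delta_0(y_s^m)\delta_1(y_s^m)\delta_2(y_s^m)$. For a large integer $N$, let
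\[
u_i=\prod_{j=iN+1}^{(i+1)N}\theta_0\theta_1^{\,j}\quad(0\leq i\leq\ell),\qquad
w_0=tu_0,\qquad w_i=t\gamma_itu_i\quad(1\leq i\leq\ell).
\]
Each $u_i$ represents an element of $E$, and $|w_i|\geq N^2$.

The horizontal edges of $\widehat S$ span a locally convex subcomplex $\Sigma$, which is a Salvetti complex. Its preimage in $X$ consists of disjoint convex copies of its universal cover $\widetilde\Sigma$. Each $u_i$ is a positive word in $\Sigma$, so its lifts to $X$ are geodesics. We call them \emph{$u$-segments}.

An \emph{axis} is a lift to $X$ of one of the paths $\cdots w_iw_i\cdots$, where two lifts are identified only when their parametrizations differ by a multiple of $|w_i|$. The $t$-edges separate $X$ and are always traversed forwards, so each axis is a geodesic. Number the hyperplanes dual to an axis consecutively as $H_j$, for $j\in\Z$. A \emph{piece} of this axis is either the set of $j$ such that $H_j$ crosses a given hyperplane of $X$, or the set of $j$ such that $H_j$ is dual to a given other axis.

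\begin{claim}\label{c:pieces}
There is a constant $\kappa$ such that, for all large $N$, every piece has diameter at most $\kappa N$.
\end{claim}

We first show that no hyperplane $M$ crosses two hyperplanes dual to a $u$-segment in blocks that are $12$ or more apart. The segment lies in a convex copy $X_P$ of the universal cover of $\widehat S$. Each hyperplane of $X_P$ has a \emph{type} $j\in\Z/9$. Hyperplanes of consecutive types do not cross, and neither do horizontal hyperplanes of the same type. Every block contains all nine types. So we can join the two given hyperplanes by a sequence with one member in each successive block, whose types change by at most one at each step and take all nine values. This sequence is nested, so $M$ crosses all its members.

If $M$ crossed $X_P$, it would have a type and would cross a hyperplane of the next type, which is impossible. So there is a hyperplane $M'$, equal to $M$ or separating $M$ from $X_P$, that is dual to an edge leaving $X_P$. It too crosses the whole sequence. It is therefore not dual to an edge over $Y_K\vee t$, so it lies over some $D\times\{\frac12\}$. But a copy of $D$ involves only six types, a contradiction.

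No hyperplane crosses one that is dual to a $t$-edge. Hence pieces of the first kind have diameter at most $\rho_0=\max\{108m,|\gamma_1|,\dots,|\gamma_\ell|\}$.

Now suppose that $H_i$ and $H_j$ are dual to a second axis, where $j-i>\kappa N$. Each $H_s$ with $i+\rho_0<s<j-\rho_0$ separates $H_i$ from $H_j$, so it is also dual to the second axis. For suitable $\kappa$ and all large $N$, these $H_s$ include all hyperplanes dual to $\nu=2(\ell+1)N+13$ consecutive blocks of one $u$-segment. No $t$-edge separates them, and there are more than $\rho_0$ of them, so they are dual to a single $u$-segment of the second axis as well. The two segments lie in the same copy of $\widetilde\Sigma$, since a hyperplane separating two copies would cross all of these hyperplanes.

Hyperplanes of $\widetilde\Sigma$ have well-defined labels and orientations. Those of type $0$ dual to a $u$-segment form a nested chain. Their labels spell the word obtained from the segment by replacing each $\theta_s$ with $y_s^m$. The $m\nu$ hyperplanes of type $0$ in our $\nu$ blocks are consecutive in both chains, as a hyperplane separating two of them is dual to both segments. They occur in the same order, as both segments are positive. Their labels contain a subword $y_0y_1^{mq}y_0$ with $q\geq1$, and this occurs only once among the $\ell+1$ words. So the two segments are lifts of the same path, and the deck transformation $g$ taking one to the other stabilizes each of the $m\nu$ hyperplanes.

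No hyperplane crosses both the first and the last of these. Thus the carrier of the first projects to a single vertex of the carrier of the last, and $g$ fixes that vertex. So $g=1$ and the two axes coincide, a contradiction.

\medskip
Replace $Y$ by its cubical subdivision, so that $w_i$ has even length $2n_i$, with $n_i\geq N^2$. Pieces now have diameter at most $\rho=2\kappa N+1$. Let $r=3\rho+2$, and fix $N$ so large that $n_i\geq2r+2$ and $|\gamma_i|\leq\rho$ for all $i$. Let $Y^*$ be obtained from $Y$ by attaching a $2$-cell along each $w_i$.

The next construction realizes the antipodal walls of cubical small cancellation theory \cite{Wis21}. See \cite{FW21} for the cubulation of such quotients of compact complexes, and \cite{Are24} for their asphericity. We argue directly because we need local finiteness, and $Y$ is not compact.

\begin{claim}\label{c:cap}
The complex $Y^*$ is homotopy equivalent to a locally finite nonpositively curved cube complex $Y''$.
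\end{claim}

Call two distinct hyperplanes of $X$ \emph{related} if they cross, or if they are dual to a common axis with indices differing by at most $r$. By the bound on pieces, distinct hyperplanes $H_i,H_j$ of an axis are related exactly when $|i-j|\leq r$. For halfspaces, write $\hh\prec\kk$ if $\hh\subsetneq\kk$ and their hyperplanes are unrelated. This relation is transitive, since a hyperplane separating two hyperplanes of an axis is dual to that axis, with an intermediate index.

Let $X'$ be the CAT(0) cube complex dual to $\prec$ \cite{Sag95,Rol98}. A vertex of $X'$ is a choice of one side of each hyperplane that is upward closed for $\prec$ and differs from a vertex of $X$ at finitely many hyperplanes. Its link is the flag complex whose vertices are the hyperplanes at which the choice can be reversed, with related hyperplanes adjacent. The complex $X$ is a subcomplex of $X'$, and the inclusion is isometric on vertices.

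To see that $X'$ is locally finite, let $v$ be a vertex of $X'$. Choose a finite convex subcomplex $C_0\subset X$ such that $v$ selects the side containing $C_0$ for every hyperplane not crossing $C_0$. Let $C_{j+1}$ be the convex hull of the edges meeting $C_j$, which is finite. If a hyperplane does not cross $C_{j+1}$, then its carrier is disjoint from $C_j$, so another hyperplane separates it from $C_j$. Thus a hyperplane $M$ not crossing $C_{r+1}$ is separated from $C_0$ by a nested chain of $r+1$ hyperplanes. The one nearest to $C_0$ is unrelated to $M$, so $v$ cannot be reversed at $M$.

A subgroup of $\pi_1Y$ stabilizing a cube of $X'$ has bounded orbits in $X$, so it is finite and hence trivial. Thus $Y'=\pi_1Y\backslash X'$ is locally finite and nonpositively curved, and $Y\to Y'$ is a homotopy equivalence.

Let $\ax$ be an axis, and let $w$ be the deck transformation that translates it by its period $2n$. Let $X'_\ax$ be the convex subcomplex of $X'$ spanned by the vertices that agree with $\ax$ on every hyperplane not dual to $\ax$. Such a vertex is determined by the set $\sigma$ of those $j$ for which it selects the forward side of $H_j$. If $d=\max\sigma$, then $\sigma$ contains every $j<d-r$, and the vertex can be reversed at $H_j$ only if $d-r\leq j\leq d+r+1$.

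Map $\sigma$ to the vertex of $[0,1]^{\Z/n}$ that records the parity of the number of elements of $\sigma\,\triangle\,(-\infty,0]$ in each residue class. This is invariant under $w$. As $n\geq2r+2$, it extends to a combinatorial map
\[
\langle w\rangle\backslash X'_\ax\to[0,1]^{\Z/n}
\]
that is injective on links. It is also injective on vertices. Indeed, let $\sigma,\sigma'$ have the same image. After translating by a power of $w$ and possibly exchanging them, their maxima satisfy $d\leq d'\leq d+n$. The set $\sigma\triangle\sigma'$ lies in $[d-r,d']$ and meets each residue class in an even number of elements. If it is nonempty, then $d'-d+r\geq n$, so $d+1<d'-r$ and $d+1\in\sigma\triangle\sigma'$. But no other element of $[d-r,d']$ is congruent to $d+1$. So $\sigma=\sigma'$.

For each $w_i$ choose an axis $\ax$, and attach the cube $[0,1]^{\Z/n_i}$ to $Y'$ along its subcomplex $\langle w\rangle\backslash X'_\ax$. The result $Y''$ is a locally finite cube complex. Each cube is contractible, and it is attached along a subcomplex homotopy equivalent to the circle $w_i$. So $Y''$ is homotopy equivalent to $Y^*$.

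It remains to check the links. At a vertex outside $Y'$ the link is a simplex. Otherwise lift the vertex to $v\in X'$, and let $L$ be the link of $v$. The link in $Y''$ is obtained from $L$ by attaching a simplex $\Delta_\ax$ for each axis with $v\in X'_\ax$. It is attached along the full subcomplex of $L$ spanned by the hyperplanes dual to $\ax$. The vertices common to two such simplices lie in a piece, so they already span a simplex of $L$. Hence the link is simplicial.

Consider a set of pairwise adjacent vertices of this link. If one of them is not in $L$, then they all lie in the same $\Delta_\ax$. If they are pairwise adjacent in $L$, then they span a simplex of $L$. In the remaining case they all lie in $L$, and they include two vertices $H_i,H_j$ of some $\Delta_\ax$ with $j-i>r$. Let $M$ be any other member of the set, and suppose that $M$ is not dual to $\ax$.

There are at least $\rho+2$ indices $s$ with $i+\rho<s<j-\rho$, so $M$ does not cross $H_s$ for one of them. As $H_s$ separates $H_i$ from $H_j$, it separates $M$ from one of the two, say $H_i$. So $M$ and $H_i$ are adjacent in the link but do not cross in $X$. They are therefore dual to a common axis $\ax'\neq\ax$. Then $H_s$ is also dual to $\ax'$, so $i$ and $s$ lie in a piece, although $|s-i|>\rho$. This contradiction shows that the whole set lies in $\Delta_\ax$. Thus the link is flag.

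\begin{claim}\label{c:end}
The group $G=\pi_1Y^*$ has the required properties.
\end{claim}

By Claim~\ref{c:cap}, $G$ acts freely on a locally finite CAT(0) cube complex, and $Y^*$ is aspherical. Since $Y_3$ is a model, $Y^*$ is homotopy equivalent to $Y_K$ with finitely many $1$-cells and $2$-cells added.

The relations $w_i=1$ show that $t$ and all the $\gamma_i$ lie in the image of $E$. So $\pi_1Y_3\to G$ maps $E$ onto $G$, and $G$ has $\FW$ by Claim~\ref{c:helly}.

Finally, let $X_K\subset X$ be the based copy of the universal cover of $Y_K$. Let $X'_K$ be the convex subcomplex of $X'$ spanned by the vertices that agree with $X_K$ on every hyperplane not crossing $X_K$. Then $K\backslash X'_K\to Y'$ is a local isometry. If two hyperplanes crossing $X_K$ are dual to a common axis, then they are dual to a single lift of some $\gamma_i$ in that axis, so they are related. Hence the simplices $\Delta_\ax$ add no edges between such hyperplanes, and $K\backslash X'_K\to Y''$ is a local isometry as well. Therefore $K\to G$ is injective.
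\end{proof}

The construction depends on commuting elements from Claim~\ref{c:strands} onward, and the group of Theorem~\ref{thm:main} contains $\Z^2$. It therefore does not settle the question in \cite{JW21} of whether a free action of a hyperbolic group on a CAT(0) cube complex can always be traded for a free cocompact one. An example as in the following problem would answer that question negatively.

\begin{prob}
Can the group in Theorem~\ref{thm:main} be hyperbolic?
\end{prob}

\end{document}
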